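\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,xcolor,framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\definecolor{shadecolor}{rgb}{0.95,0.95,0.86}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\Rfin}{\textup{(R$_{\mathrm{fin}}$)}}
\newcommand{\Rinf}{\textup{(R$_{\infty}$)}}
\DeclareMathOperator*{\res}{res}

\begin{document}

\begin{center}
{\Large\bf The Stieltjes--Fekete problem and degenerate orthogonality:\\[3pt]
a proof by linear algebra}\\[10pt]
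Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem of Bertola, Chavez-Heredia and Grava identifies the critical
configurations of logarithmic charges in a rational external field with the zeros of
maximally degenerate semiclassical orthogonal polynomials. We derive both directions
of this correspondence from one polynomial identity, using Euclidean division and a
count of dimensions. No Cauchy transforms, dual contours or asymptotic estimates are
needed. The argument also removes the original restrictions on the poles of the field
and on the number of charges in a critical configuration, and it determines exactly
the exceptional parameters for which the statement needs a non-degeneracy hypothesis.
\end{abstract}

\tableofcontents

\section{Introduction and results}

Let $A,B$ be relatively prime polynomials, with $B$ monic, and let
$\widehat\theta$ be a primitive of $A/B$. The energy of $n\geq1$ logarithmic charges
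in the field $\operatorname{Re}\widehat\theta$ is
\[
\mathcal E(z_1,\dots,z_n)=-2\sum_{j<k}\log|z_j-z_k|
+\sum_{j=1}^n\operatorname{Re}\widehat\theta(z_j).
\]
A \emph{critical configuration} is a stationary point of $\mathcal E$, that is, a set
of $n$ distinct points, none of them a root of $B$, that solves the
\emph{Stieltjes--Bethe equations}
\begin{equation}\label{bethe}
\sum_{k\neq j}\frac1{z_j-z_k}=\frac{A(z_j)}{2B(z_j)},\qquad j=1,\dots,n .
\end{equation}
Stieltjes found that, for the simplest fields, these equations are solved by the
zeros of the classical orthogonal polynomials; see \cite[\S6.7]{Szego} and the survey
\cite{MMM}. Bertola, Chavez-Heredia and Grava \cite[Theorem 1.3]{BCG} extended this
to rational $A/B$ of arbitrary degree. Our purpose is to give an elementary proof of
their theorem.

We begin with the terminology. Write $\Pi_m$ for the space of polynomials of degree at
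most $m$, and assume throughout that
\[
d:=\max\{\deg A,\ \deg B-1\}\geq1 .
\]

\begin{definition}\label{deftype}
A linear map $\M:\C[z]\to\C$ is a \emph{semiclassical moment functional of type
$(A,B)$} if $\M[Lp]=0$ for all $p\in\C[z]$, where
\[
Lp:=Bp'-Ap .
\]
\end{definition}

Define $\theta$ by $\theta'=-(A+B')/B$. Then $(Lp)\ee^\theta=(Bp\,\ee^\theta)'$, so
integration against $\ee^\theta$ along any contour without boundary contributions is a
functional of type $(A,B)$. The setting of \cite[\S\S2--3]{BCG} is
\begin{equation}\label{H}
\deg A\geq\deg B,\quad\text{or $B$ has a multiple root.}
\end{equation}
In that setting it is classical \cite{IMR,MR} (see also \cite[\S1]{Ber}) that there
are contours $\gamma_1,\dots,\gamma_d$ such that every functional of type $(A,B)$ is,
in exactly one way, of the form
\begin{equation}\label{contours}
\M[p]=\sum_{j=1}^d s_j\int_{\gamma_j}p(z)\,\ee^{\theta(z)}\dd z,\qquad s_j\in\C .
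\end{equation}
This fact is background in \cite{BCG} as well. It translates ``$\M\neq0$'' into
``$(s_1,\dots,s_d)\neq0$'', and our proofs make no use of it.

\begin{definition}[\cite{BCG}]
A monic polynomial $P$ of degree $n$ is \emph{maximally degenerate} for $\M$ if
\begin{equation}\label{maxdeg}
\M[Pf]=0\qquad\text{for all } f\in\Pi_{n+d-2}.
\end{equation}
\end{definition}

We denote by $D_n=\det\big[\M[z^{j+k}]\big]_{j,k=0}^{n-1}$ the Hankel determinant. It
vanishes exactly when some nonzero $U\in\Pi_{n-1}$ satisfies $\M[Uq]=0$ for all
$q\in\Pi_{n-1}$. Finally, we name the exceptional values of the parameters.

\begin{definition}
The pair $(A,B)$ is \emph{resonant in degree $n$} if at least one of the following
holds:
\begin{description}
\item[\Rfin] $A(c)=kB'(c)$ for some root $c$ of $B$ and some integer $0\leq k\leq n-2$;
\item[\Rinf] $\lim_{z\to\infty}zA(z)/B(z)$ is an integer $\geq 2n-1$.
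\end{description}
\end{definition}

\begin{shaded}
\begin{theorem}\label{main}
Let $P$ be maximally degenerate of degree $n$ for a functional $\M\neq0$ of type
$(A,B)$. If $(A,B)$ is resonant in degree $n$, assume also that $D_n\neq0$. Then:
\begin{enumerate}
\item[\bf(1)] There is a polynomial $Q$ of degree at most $d-1$ such that
\begin{equation}\label{ode}
BP''-AP'-QP=0 .
\end{equation}
Equivalently, $F=\sqrt B\,P\,\ee^{\theta/2}$ solves $F''=VF$, where
\[
V=\frac12\Big(\theta'+\frac{B'}B\Big)'+\frac14\Big(\theta'+\frac{B'}B\Big)^2+\frac QB .
\]
The poles of $V$ lie at roots of $B$, and their orders are at most twice the
multiplicities of those roots.
\item[\bf(2)] The roots $z_1,\dots,z_m$ of $P$ that are not roots of $B$ are simple,
and
\begin{equation}\label{bethe2}
\sum_{\substack{1\leq k\leq m\\ k\neq j}}\frac1{z_j-z_k}
=\frac{A(z_j)}{2B(z_j)}-\sum_{c:\,B(c)=P(c)=0}\frac{\sharp_c}{z_j-c},
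\qquad j=1,\dots,m,
\end{equation}
where $\sharp_c$ is the multiplicity of $c$ in $P$. If $A(c)\neq kB'(c)$ for all roots
$c$ of $B$ and all integers $k\geq0$, then $m=n$ and the roots of $P$ form a critical
configuration.
\end{enumerate}
Conversely, let $\{z_1,\dots,z_n\}$ be any critical configuration, whether or not
$(A,B)$ is resonant. Then $P=\prod_j(z-z_j)$ satisfies {\bf(1)} and is maximally
degenerate for some functional $\M\neq0$ of type $(A,B)$.
\end{theorem}
\end{shaded}

The two directions are Theorems \ref{direct} and \ref{converse} below. Both come from
the identity
\[
\M[qR]=\M\big[P\,(Bq''-Aq'-Qq)\big],\qquad q\in\Pi_{n-1},
\]
in which $Q$ and $R$ are the quotient and remainder of $BP''-AP'$ on division by $P$.
If $P$ is maximally degenerate, the right side vanishes, and this forces $R=0$. If
$R=0$, the left side vanishes. Under \eqref{H} this supplies $n$ of the $n+d-1$
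conditions \eqref{maxdeg}, and leaves $d-1$ linear equations for the $d$ weights $s_j$.

\begin{remark}[Comparison with the original statement]
Theorem \ref{main} does not assume \eqref{H}, and its converse part has no lower bound
on $n$; both restrictions appear in \cite{BCG}. We count $\sharp_c$ in $P$, as the
proof in \cite{BCG} does, although the statement there says $B$.

The proviso about the resonant case is not printed in \cite{BCG}, but it cannot be
omitted: without it the statement is false for \emph{every} resonant triple $(A,B,n)$
(Appendix \ref{app}). Thus we prove the printed statement for all the triples for which
it is true. The original argument takes for granted that a certain Wronskian is
nonzero. Whenever this is so we have $D_n\neq0$ (Remark \ref{wronskian}), so Theorem
\ref{main} also covers every resonant instance to which that argument applies.
\end{remark}

\paragraph{Example: two charges and the Freud weight.}
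Take $A=2z^3$ and $B=1$, so that $d=3$. The moments $\mu_j=\M[z^j]$ obey
$2\mu_{j+3}=j\mu_{j-1}$, with $\mu_0,\mu_1,\mu_2$ free. For $P=z^2-t$ the remainder is
$R=2-4t^2$, so the roots are critical exactly when $t^2=1/2$. The two conditions
$\M[P]=\M[zP]=0$ give $(\mu_0,\mu_1,\mu_2)=(1,0,t)$ up to a factor. Then
$\M[z^2P]=R/4$ and $\M[z^3P]=0$, so the other two conditions hold precisely at a
critical configuration.

\paragraph{Connection with earlier results.}
In \cite{BCG} the direct part is proved by forming a Wronskian from $P$ and its Cauchy
transform, showing by jump relations and growth estimates that it is constant, and
excluding apparent singularities. For the converse, a second solution of $F''=VF$ is
built region by region from a system of dual contours, and is identified with a Cauchy
transform by estimates in sectors; the cases $\deg A\geq\deg B$ and $\deg A<\deg B$ are
treated separately. None of these steps is needed here. The same authors treated a
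cubic $\theta$ in \cite{BCG2}. The Wronskian is also the ``electrostatic partner'' of
Mart\'{\i}nez-Finkelshtein, Orive and S\'anchez-Lara \cite{MOS}, whose work gives
another route to the direct part, again through Cauchy transforms.

Closest in spirit to our argument is the earlier paper of Felder and Willwacher
\cite[\S\S3, 5]{FW}. In Stieltjes' case of positive fixed charges at distinct real
points, they show that the Heine--Stieltjes polynomials are the solutions of a
rectangular multiparameter eigenvalue problem, which is exactly \eqref{maxdeg}. They
use the symmetry of the differential operator, as we do, but combine it with
positivity, orthogonal bases of symmetric tensors and Stieltjes' count of the
solutions.

Our tools are classical. The equivalence of \eqref{bethe} and \eqref{ode} is due to
Stieltjes \cite[\S6.8]{Szego}; in the form $R=0$ it was recently used by Masoero and
Shapiro \cite{MS} to count solutions when $B=1$. The identity above is Lagrange's, and
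for $d=1$ it is the textbook link between orthogonality and the differential equation.
The algebraic approach to semiclassical orthogonality goes back to Shohat
\cite{Shohat} and Maroni \cite{Maroni}. The two steps that we have not found in the
literature are the proof that $D_n\neq0$ is automatic (Proposition \ref{hankel}) and
the dimension count for the converse (Theorem \ref{converse}).

\section{Semiclassical moment functionals}

Let $a$ be the coefficient of $z^d$ in $A$, and $b$ that of $z^{d+1}$ in $B$. They are
not both zero, and
\begin{equation}\label{kappa}
Lz^j=\kappa_jz^{j+d}+\text{lower order terms},\qquad \kappa_j:=jb-a .
\end{equation}
Hence at most one $\kappa_j$ vanishes, and \Rinf{} says that this happens for some
$j\geq2n-1$. Put $e:=\dim\ker L\leq1$, the kernel being taken in $\C[z]$. Under
\eqref{H} we have $e=0$, because $Lp=0$ with $p\neq0$ means that $A/B=p'/p$ vanishes at
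infinity and has only simple poles.

\begin{lemma}\label{dimension}
If $\kappa_j\neq0$ for all $j>N$, then every linear form on $\Pi_{N+d}$ that vanishes
on $L\Pi_N$ extends in exactly one way to a functional of type $(A,B)$. The functionals
of type $(A,B)$ form a vector space of dimension $d+e$.
\end{lemma}

\begin{proof}
By \eqref{kappa}, $\C[z]=\Pi_{N+d}\oplus\operatorname{span}\{Lz^j:j>N\}$, which gives
the first claim. Taking $N$ large, the dimension is therefore
$(N+d+1)-(N+1-e)=d+e$.
\end{proof}

\begin{lemma}\label{support}
If a functional $\M\neq0$ of type $(A,B)$ vanishes on all multiples of a nonzero
polynomial $U\in\Pi_{n-1}$, then \Rfin{} holds.
\end{lemma}

\begin{proof}
The polynomials $f$ such that $\M[fp]=0$ for all $p$ form an ideal. Its generator $S$
has $1\leq\deg S\leq n-1$. Applying $\M$ to $L(fp)=p\,Lf+Bfp'$, we see that
\[
S\mid Bf\quad\Longrightarrow\quad S\mid Lf .
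\]
Let $c$ be a root of $S$, of multiplicity $k+1\leq n-1$. The choice $f=S$ gives
$S\mid BS'$, so $B(c)=0$. We may therefore choose $f=S/(z-c)$. The coefficient of
$(z-c)^k$ in $Lf$ must then vanish, and it is a nonzero multiple of $kB'(c)-A(c)$.
\end{proof}

\section{Degenerate orthogonality and critical configurations}

Let $P$ be any monic polynomial of degree $n$. Since $BP''-AP'\in\Pi_{n+d-1}$,
division by $P$ gives
\[
BP''-AP'=QP+R,\qquad Q\in\Pi_{d-1},\quad R\in\Pi_{n-1}.
\]
Thus \eqref{ode} means $R=0$. The operator $Hq:=Bq''-Aq'-Qq$ satisfies
\[
HP=R,\qquad H\,\Pi_{n-1}\subset\Pi_{n+d-2}.
\]
For every polynomial $q$ we have Lagrange's identity
\begin{equation}\label{lagrange}
qR-P\,Hq=B(P''q-Pq'')-A(P'q-Pq')=L(P'q-Pq'),
\end{equation}
and hence, for every functional $\M$ of type $(A,B)$,
\begin{equation}\label{key}
\M[qR]=\M[P\,Hq].
\end{equation}

To deduce $R=0$ from \eqref{key} we need $D_n\neq0$, which the next proposition
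supplies. Its proof uses the functional
\begin{equation}\label{defN}
\cN[f]:=\M[f\bmod P],
\end{equation}
where $f\bmod P\in\Pi_{n-1}$ is the remainder. It vanishes on the multiples of $P$, and
\eqref{maxdeg} says exactly that $\cN=\M$ on $\Pi_{2n+d-2}$.

\begin{shaded}
\begin{proposition}\label{hankel}
Let $P$ be maximally degenerate of degree $n$ for a functional $\M\neq0$ of type
$(A,B)$. If $D_n=0$, then $(A,B)$ is resonant in degree $n$.
\end{proposition}
\end{shaded}

\begin{proof}
Choose $U\in\Pi_{n-1}$, $U\neq0$, such that $\M$ vanishes on $U\Pi_{n-1}$. Then $\cN$
vanishes on $U\Pi_{n-1}$ and on $UP\,\C[z]$, hence on all multiples of $U$. Now
\[
\C[z]=\Pi_{2n-2}+U^2\,\C[z].
\]
The operator $L$ maps the first summand into $\Pi_{2n+d-2}$, where $\cN=\M$, and the
second into the multiples of $U$. Hence $\cN\circ L=0$, that is, $\cN$ is of type
$(A,B)$. If \Rinf{} fails, Lemma \ref{dimension} with $N=2n-2$ gives $\M=\cN$, and then
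Lemma \ref{support} gives \Rfin.
\end{proof}

\begin{shaded}
\begin{theorem}\label{direct}
Let $P$ be maximally degenerate of degree $n$ for a functional $\M\neq0$ of type
$(A,B)$. Suppose that $(A,B)$ is not resonant in degree $n$, or that $D_n\neq0$. Then
items {\bf(1)} and {\bf(2)} of Theorem \ref{main} hold.
\end{theorem}
\end{shaded}

\begin{proof}
{\bf(1)} In either case $D_n\neq0$, by Proposition \ref{hankel}. By \eqref{key} and
\eqref{maxdeg}, $\M[qR]=0$ for all $q\in\Pi_{n-1}$. Hence $R=0$, which is \eqref{ode}.

For the equivalent form, write $F=gP$ with $g=\sqrt B\,\ee^{\theta/2}$, and put
$u=g'/g=-A/(2B)$. Then $V=u'+u^2+Q/B$, so $B^2V$ is a polynomial, and
\[
F''-VF=\frac gB\,(BP''-AP'-QP).
\]

{\bf(2)} Let $c$ be a root of $P$ of multiplicity $k+1$. If $B(c)=0$, the coefficient
of $(z-c)^k$ in \eqref{ode} gives $A(c)=kB'(c)$; this proves the last assertion of
{\bf(2)} once \eqref{bethe2} is known. If $B(c)\neq0$, then $k=0$, since otherwise
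$BP''$ would vanish at $c$ to lower order than the other two terms of \eqref{ode}.
Evaluating \eqref{ode} at such a root $c=z_j$ gives
\begin{equation}\label{stieltjes}
\frac{A(z_j)}{2B(z_j)}=\frac{P''(z_j)}{2P'(z_j)}=\sum_{\zeta}\frac1{z_j-\zeta},
\end{equation}
where $\zeta$ runs over the other roots of $P$, with multiplicity. This is
\eqref{bethe2}.
\end{proof}

For the converse we read \eqref{key} in the opposite direction.

\begin{shaded}
\begin{theorem}\label{converse}
Let $\{z_1,\dots,z_n\}$ be a critical configuration. Then $P=\prod_j(z-z_j)$ satisfies
item {\bf(1)} of Theorem \ref{main} and is maximally degenerate for some functional
$\M\neq0$ of type $(A,B)$.
\end{theorem}
\end{shaded}

\begin{proof}
The second equality in \eqref{stieltjes} holds at any simple root. So \eqref{bethe}
says that $BP''-AP'$ vanishes at every $z_j$. Hence $R=0$, and {\bf(1)} follows.

By \eqref{key}, \emph{every} functional of type $(A,B)$ now satisfies $\M[Pf]=0$ for
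$f\in H\Pi_{n-1}$. This subspace has dimension at least $n-e$. Indeed, the map
$q\mapsto P'q-Pq'=-P^2(q/P)'$ is injective on $\Pi_{n-1}$, and by \eqref{lagrange} it
sends $\ker H$ into $\ker L$.

Since $\dim\Pi_{n+d-2}=n+d-1$, condition \eqref{maxdeg} amounts to at most $d+e-1$
homogeneous linear equations on $\M$. By Lemma \ref{dimension}, $\M$ ranges over a
space of dimension $d+e$, so there is a nonzero solution.
\end{proof}

This completes the proof of Theorem \ref{main}. What follows is not needed for it.

\begin{remark}\label{wronskian}
Put $h=\M[z^{n+d-1}P]$. The constant Wronskian of \cite[Proposition 3.3]{BCG} is
\[
W=-(A+B')PC+B(P'C-PC'),
\]
where $C\sim-\frac{h}{2\pi i}z^{-n-d}$ is the Cauchy transform of $P\ee^\theta$.
Letting $z\to\infty$ gives $W=-\kappa_{2n-1}h/(2\pi i)$. If $D_n=0$, the proof of
Proposition \ref{hankel} shows that $\M-\cN$ is of type $(A,B)$. As it vanishes on
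$\Pi_{2n+d-2}$, we get $0=(\M-\cN)[Lz^{2n-1}]=\kappa_{2n-1}h$. Thus $W\neq0$ implies
$D_n\neq0$.
\end{remark}

\paragraph{Uniqueness and explicit form of the functional.}
The functional of Theorem \ref{converse} can be written in terms of the charges. For
$d=1$ the result is the familiar formula for the Christoffel numbers of the classical
weights \cite[\S15.3]{Szego}.

\begin{proposition}\label{quadrature}
Let $P$ and $\M$ be as in Theorem \ref{converse}. There is a constant $K$ such that
\begin{equation}\label{quad}
\M[f]=K\sum_{j=1}^n\frac{f(z_j)}{B(z_j)P'(z_j)^2},\qquad f\in\Pi_{2n+d-2}.
\end{equation}
Unless \Rinf{} holds, $K\neq0$ and $\M$ is unique up to a constant factor.
\end{proposition}

\begin{proof}
By Lagrange interpolation, the functional \eqref{defN} has the form
$\cN[f]=\sum_j\lambda_jf(z_j)$. The polynomials $p_j=P^2/(z-z_j)$ differ from one
another by elements of $\Pi_{2n-2}$, on which $\cN\circ L=\M\circ L=0$. So
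$\cN[Lp_j]=\lambda_jB(z_j)P'(z_j)^2$ is a constant $K$ independent of $j$, which gives
\eqref{quad}. If \Rinf{} fails, then $K$ determines $\M$, by Lemma \ref{dimension}
with $N=2n-2$.
\end{proof}

In the non-resonant case $\M$ also determines $P$, because $D_n\neq0$. The critical
configurations are then in one-to-one correspondence with the nonzero functionals,
taken up to a factor, that admit a maximally degenerate polynomial of degree $n$.

\section{Conclusions and further remarks}

\begin{itemize}
\item[-] The Heine--Stieltjes case, in which $\deg A<\deg B$ and all roots of $B$ are
simple, was left open in \cite{BCG}. Theorem \ref{main} covers it for arbitrary complex
fixed charges, in terms of Definition \ref{deftype}. We do not describe a basis of
contours in that case.

\item[-] Apart from the main theorem, \cite[Theorem 3.7]{BCG} expresses the weights
$s_j$ as integrals over dual contours. We have not rederived that expression. Here the
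weights are found instead from the linear system obtained by equating \eqref{contours}
with \eqref{quad}.

\item[-] The proof of Theorem \ref{main} never uses that $A$ and $B$ are relatively
prime. A common root is simply the case $k=0$ of the relation in \Rfin. Hence the
extension of the converse in \cite[Appendix B]{BCG} needs no separate argument.
\end{itemize}

\appendix
\section{The resonant case}\label{app}

We show that the proviso in Theorem \ref{main} cannot be dropped for any resonant
triple.

\begin{proposition}
Let $A,B$ be relatively prime and resonant in degree $n$. Then some functional
$\M\neq0$ of type $(A,B)$ has a maximally degenerate polynomial of degree $n$ for which
both {\bf(1)} and {\bf(2)} fail.
\end{proposition}

\begin{proof}
In each case we find $\M$ and $c$ such that $P_t=(z-c)^{n-1}(z-t)$ is maximally
degenerate for all $t\in\C$, while
\begin{equation}\label{notequal}
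\frac{A(z)}{B(z)}\not\equiv\frac{2(n-1)}{z-c}.
\end{equation}
Then \eqref{stieltjes} fails at the root $t$ for all but finitely many $t$, and with it
both {\bf(1)} and {\bf(2)}.

Suppose that \Rfin{} holds at $c$. By coprimality $B'(c)\neq0$, so $\ee^\theta$ is
meromorphic at $c$, with a pole of order $k+1\leq n-1$. The functional
$\M[f]=\res_{z=c}f\ee^\theta\dd z$ is nonzero, is of type $(A,B)$, and vanishes on the
multiples of $(z-c)^{n-1}$. The residue of $A/B$ at $c$ is $k<2(n-1)$, which gives
\eqref{notequal}.

Suppose that \Rinf{} holds, say $\kappa_N=0$ with $N\geq2n-1$. Then
$L\Pi_N\subset\Pi_{N+d-1}$. By Lemma \ref{dimension}, the linear form on $\Pi_{N+d}$
given by the coefficient of $z^{N+d}$ extends to a functional $\M\neq0$ of type
$(A,B)$. It vanishes on $\Pi_{2n+d-2}$, so every monic polynomial of degree $n$ is
maximally degenerate. Since $A\neq0$, any $c$ with $B(c)\neq0$ satisfies
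\eqref{notequal}.
\end{proof}

Both kinds of resonance occur under \eqref{H}. In the following examples $d=1$ and the
contour is a circle around the origin.
\begin{itemize}
\item[-] For $A=z+1$ and $B=z$ we have $\ee^\theta=z^{-2}\ee^{-z}$, and $\M[f]$ is
proportional to $f'(0)-f(0)$. Every cubic $z^2(z-t)$ is maximally degenerate, but only
$t=3$ gives a solution of \eqref{ode}.
\item[-] For $A=z-1$ and $B=z^2$ we have $\ee^\theta=z^{-3}\ee^{-1/z}$, so
$\M[1]=\M[z]=0\neq\M[z^2]$. Every $z-t$ is maximally degenerate, but only $t=1$ is
critical. Here even the genericity assumption in item {\bf(2)} is satisfied.
\end{itemize}

\end{document}
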